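\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\pa}{P_{\alpha}}
\newcommand{\ED}{E_{\mathrm{D}}}
\newcommand{\EG}{E_{\mathrm{G}}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\title[Aharonov--Bohm diffraction from an equation in time]
{Aharonov--Bohm diffraction from an ordinary differential equation in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem that the diffractive part of the
Aharonov--Bohm wave propagator on $\RR^2$ is a polyhomogeneous conormal
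distribution, and we recover the diffraction coefficient. The free wave kernel is
annihilated by a first order differential operator in time. When this operator is
applied to the Aharonov--Bohm kernel, only two Fourier modes remain, and the
theorem follows by dividing by its symbol.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the wave equation for the Aharonov--Bohm Hamiltonian
\[
  \pa=\Big(\frac1i\nabla-\vec A\Big)^2,\qquad
  \vec A=\frac{\alpha}{x^2+y^2}\,(y,-x),
\]
which describes a charged particle in the plane outside a solenoid of zero width
at the origin \cite{AB}. We always take the Friedrichs extension from
$\CI_c(X)$, where $X=\RR^2\setminus\{0\}$. Let $E(t,q_1,q_2)$ be the Schwartz
kernel of $\sin(t\sqrt{\pa})/\sqrt{\pa}$ with respect to Lebesgue measure, and
write $q_j=(r_j,\theta_j)$ in polar coordinates.

A pulse emitted at $q_2$ can reach $q_1$ in two ways. The geometric wave travels
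straight and arrives at time $|q_1-q_2|$. The diffractive wave goes by way of the
solenoid and arrives at time $r_1+r_2$. These times differ unless
$|\theta_1-\theta_2|=\pi$. We give a new proof of the following description of the
diffractive wave, due to Yang \cite{Yang}.

\begin{theorem*}
Let $0<\alpha<1$. For $t>0$ and $|\theta_1-\theta_2|\neq\pi$ we have
$E=\EG+\ED$, where $\EG$ is smooth off $\{t=|q_1-q_2|\}$ and $\ED$ is a
polyhomogeneous distribution conormal to $\{t=r_1+r_2\}$:
\[
  \ED=\int_{\RR}e^{i\lambda(t-r_1-r_2)}a(q_1,q_2;\lambda)\,d\lambda .
\]
The amplitude is a classical symbol of order $-1$, and
\[
  a=\frac{1}{4\pi^2i}\left(-\frac{\sin\pi\alpha}{2\sqrt{r_1r_2}}\cdot
  \frac{e^{-i\theta_1}+e^{i\theta_2}}{\cos\theta_1+\cos\theta_2}\right)\lambda^{-1}
  +\mathcal O(\lambda^{-2})\qquad\text{as }|\lambda|\to\infty .
\]
\end{theorem*}

The coefficient is printed in \cite{Yang} without the constant $1/(4\pi^2i)$.
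This is a matter of normalization, but for the kernel just defined the constant
must be present; see Remark \ref{rem:constant}. Other values of $\alpha$ are
covered by Remark \ref{rem:flux}.

Our proof uses the operator
\begin{equation}\label{L}
  L=\big(t^2-|q_1-q_2|^2\big)\partial_t+t,
\end{equation}
which annihilates the free kernel $\frac1{2\pi}(t^2-|q_1-q_2|^2)_+^{-1/2}$. By the
recurrence relations for Bessel functions, all but two Fourier modes of $LE$
vanish. Those two have fixed order, so the large argument expansion of the Bessel
functions shows that they are conormal to $\{t=r_1+r_2\}$. There the leading
coefficient of $L$ equals $r_1r_2|1+e^{i(\theta_1-\theta_2)}|^2$, and we divide
by it.

We know of two earlier routes to the theorem. Yang adapts the method of Ford,
Hassell and Hillairet \cite{FHH} and differentiates in the position of the
solenoid. This requires a description of the Friedrichs domain, a commutator
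computation at the origin, Duhamel's formula and two applications of stationary
phase. The other route is through a closed formula. Cheeger and Taylor \cite{CT}
evaluate each mode of the wave kernel on a cone in terms of Legendre functions, by
analytic continuation of the Lipschitz--Hankel integral, with different
expressions in three time ranges. Fanelli, Zhang and Zheng \cite{FZZ} sum these
modes for $\pa$, using Poisson summation and geometric series; for the Green
function see also \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Sto}. The theorem then follows
on expanding the resulting singular integral at the front. For cones, the
conormal structure of the diffractive wave is described by Ford and Wunsch
\cite{FW}; see also \cite{BCLX}. A closed formula contains more information than
the theorem does, and the argument below does without one. It evaluates no
integral of Bessel functions, sums no series, and uses neither operator domains
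nor stationary phase.

Two of the ideas are borrowed. Applying an operator that removes the geometric
wave is the strategy of \cite{FHH} and \cite{Yang}, and the two modes that we are
left with are the two that appear in Yang's commutator. Using the Bessel
recurrences to turn a partial wave series into a differential equation goes back
to Aharonov and Bohm \cite{AB}, who treated the scattered plane wave in this way.
A related identity for the spectral density on the diagonal $q_1=q_2$ appears in
Frank and Hansson \cite[Lemma 2.2]{FH}. The new ingredient is the equation for the
two-point wave kernel in Proposition \ref{prop:ode}, which we have not found in
the literature.

\section{Preliminaries}

We list here the standard facts that the proof uses. Put $q=(q_1,q_2)$ and
\[
  \theta=\theta_1-\theta_2,\qquad R=r_1+r_2,\qquad \rho=|q_1-q_2|,\qquad
  Y=\{q\in X\times X: e^{i\theta}\neq-1\}.
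\]
By the law of cosines,
\begin{equation}\label{cosines}
  \rho^2=r_1^2+r_2^2-r_1r_2(e^{i\theta}+e^{-i\theta}),\qquad
  R^2-\rho^2=r_1r_2|1+e^{i\theta}|^2 .
\end{equation}
In particular $R>\rho$ on $Y$. The sign $\equiv$ denotes equality modulo smooth
functions.

\subsection*{Bessel functions}
For real $\nu$ and $z>0$, the function $J_\nu(z)$ is $z^\nu$ times an entire
function, and
\begin{equation}\label{bessel}
  J_\nu''+\frac1zJ_\nu'=\Big(\frac{\nu^2}{z^2}-1\Big)J_\nu,\qquad
  J_{\nu\mp1}=\frac\nu zJ_\nu\pm J_\nu'
\end{equation}
\cite[10.2.1, 10.2.2, 10.6.2]{DLMF}. Writing $J_\nu$ as the real part of the
Hankel function $H^{(1)}_\nu$, we have
\begin{equation}\label{hankel}
  J_\nu(z)=\sqrt{\frac{2}{\pi z}}\,
  \re\Big(e^{i(z-\frac{\pi\nu}2-\frac\pi4)}h_\nu(z)\Big),\qquad
  h_{-\nu}=h_\nu,\qquad
  h_\nu(z)\sim\sum_{j\ge0}c_j(\nu)\Big(\frac iz\Big)^j
\end{equation}
as $z\to\infty$, with $c_j(\nu)$ real and $c_0(\nu)=1$
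\cite[10.4.3, 10.4.6, 10.17.5]{DLMF}. The expansion holds in a complex sector, so
it may be differentiated. We use it only for $\nu=\alpha$ and $\nu=1-\alpha$.

\subsection*{Separation of variables}
On functions of the form $f(r)e^{ik\varphi}$, where $\varphi$ is the polar angle,
the Hankel transform of order $\nu_k=|k+\alpha|$ conjugates $\pa$ to
multiplication by $\lambda^2$; see \cite[Lemma 2.1]{FH}. For $\nu>-1$ set
\[
  u_\nu=J_\nu(\lambda r_1)J_\nu(\lambda r_2),\qquad
  E_\nu=\int_0^\infty\sin(t\lambda)\,u_\nu\,d\lambda .
\]
Then $E_\nu$ is a distribution in $(t,r_1,r_2)$, since $\lambda u_\nu$ is
$\mathcal O(\lambda^{1+2\nu})$ at $0$ and bounded at infinity. The
diagonalization says that
\begin{equation}\label{modes}
  E=\frac1{2\pi}\sum_{k\in\ZZ}e^{ik\theta}E_{\nu_k}.
\end{equation}
This is the Fourier series in $\theta$ of the distribution $E$. It therefore
converges in the sense of distributions, and differential operators may be applied
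to it term by term.

\subsection*{Conormal distributions}
A classical symbol of order $m\in\ZZ$ will mean a function
$a\in\CI(Y\times\RR)$ with an expansion $a\sim\sum_{j\ge0}a_j(q)\lambda^{m-j}$ as
$|\lambda|\to\infty$, which is locally uniform in $q$ and may be differentiated in
all variables. It defines the polyhomogeneous conormal distribution
\[
  I(a)=\int_\RR e^{i\lambda(t-R)}a(q;\lambda)\,d\lambda .
\]
Every sequence $a_j\in\CI(Y)$ arises from some symbol, and $I(a)$ is smooth if all
the $a_j$ vanish \cite[Chapter 1]{GS}. Moreover
$\WF(I(a))\subset N^*\{t=R\}$ \cite[Theorem 8.1.9]{Hor}. Finally, we use elliptic
regularity in the following form: if $Q$ is a differential operator and $Qv$ is
smooth, then the principal symbol of $Q$ vanishes on $\WF(v)$
\cite[Theorem 8.3.1]{Hor}.

\section{An equation in time for the propagator}

We begin with a relation among three modes whose orders differ by one.

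\begin{lemma}\label{lem:three}
For $\nu>0$,
\[
  \big[(t^2-r_1^2-r_2^2)\partial_t+t\big]E_\nu
  =-r_1r_2\,\partial_t(E_{\nu-1}+E_{\nu+1}).
\]
\end{lemma}

\begin{proof}
Let $f_j=J_\nu(\lambda r_j)$, and let primes denote $\partial_\lambda$. The two
identities in \eqref{bessel} give, in turn,
\[
  u_\nu''+\frac1\lambda u_\nu'+(r_1^2+r_2^2)u_\nu
  =\frac{2\nu^2}{\lambda^2}f_1f_2+2f_1'f_2'
  =r_1r_2(u_{\nu-1}+u_{\nu+1}).
\]
Multiply by $\lambda\cos t\lambda$, integrate over $(0,\infty)$, and integrate by
parts twice in the term $(\lambda u_\nu')'\cos t\lambda$. There are no boundary
terms at $0$, because $u_\nu$ and $\lambda u_\nu'$ are
$\mathcal O(\lambda^{2\nu})$. There are none at infinity, because pairing with a
test function in $t$ replaces $\cos t\lambda$ by a Schwartz function of $\lambda$.
Since
$\big(\lambda(\cos t\lambda)'\big)'=-t\sin t\lambda-t^2\lambda\cos t\lambda$, we
obtain
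\[
  -tE_\nu-t^2\partial_tE_\nu+(r_1^2+r_2^2)\partial_tE_\nu
  =r_1r_2\,\partial_t(E_{\nu-1}+E_{\nu+1}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ode}
On $\RR\times X\times X$, the operator \eqref{L} satisfies
\begin{equation}\label{ode}
  LE=\frac{r_1r_2}{2\pi}\,\partial_t
  \Big[(E_{1-\alpha}-E_{\alpha-1})+e^{-i\theta}(E_\alpha-E_{-\alpha})\Big].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{cosines},
\[
  L=\big[(t^2-r_1^2-r_2^2)\partial_t+t\big]
  +r_1r_2(e^{i\theta}+e^{-i\theta})\partial_t .
\]
Apply this to \eqref{modes}. By Lemma \ref{lem:three}, the coefficient of
$e^{ik\theta}$ in $LE$ is
\[
  \frac{r_1r_2}{2\pi}\,\partial_t
  \big(E_{\nu_{k-1}}+E_{\nu_{k+1}}-E_{\nu_k-1}-E_{\nu_k+1}\big).
\]
If $k\ge1$ or $k\le-2$, then $\{\nu_{k-1},\nu_{k+1}\}=\{\nu_k-1,\nu_k+1\}$, so the
coefficient vanishes. For $k=0$ the expression in parentheses is
$E_{1-\alpha}-E_{\alpha-1}$, and for $k=-1$ it is $E_\alpha-E_{-\alpha}$.
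\end{proof}

\section{The source term}

The right side of \eqref{ode} consists of two differences $E_\nu-E_{-\nu}$. We
show that for $t>0$ they are singular only at the diffractive front.

\begin{lemma}\label{lem:source}
For $0<\nu<1$ there is a classical symbol $b_\nu$ of order $0$, with leading term
$1$, such that
\[
  \partial_t(E_\nu-E_{-\nu})\equiv-\frac{\sin\pi\nu}{2\pi\sqrt{r_1r_2}}\,I(b_\nu)
  \qquad\text{for }t>0 .
\]
\end{lemma}

\begin{proof}
From \eqref{hankel} and $2\re A\re B=\re(AB+A\bar B)$, we see that
$\pi\sqrt{r_1r_2}\,\lambda u_{\pm\nu}$ is the real part of
\[
  -ie^{\mp i\pi\nu}e^{i\lambda R}h_\nu(\lambda r_1)h_\nu(\lambda r_2)
  +e^{i\lambda(r_1-r_2)}h_\nu(\lambda r_1)\overline{h_\nu(\lambda r_2)} .
\]
The second term is the same for both signs. Hence
\begin{equation}\label{difference}
  \lambda(u_\nu-u_{-\nu})=-\frac{2\sin\pi\nu}{\pi\sqrt{r_1r_2}}\,
  \re\Big(e^{i\lambda R}h_\nu(\lambda r_1)h_\nu(\lambda r_2)\Big).
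\end{equation}
Choose a real $\chi\in\CI(\RR)$ equal to $0$ for $\lambda\le1$ and to $1$ for
$\lambda\ge2$. For $\lambda\geq0$ put
\[
  b_\nu(q;-\lambda)=\chi(\lambda)h_\nu(\lambda r_1)h_\nu(\lambda r_2),\qquad
  b_\nu(q;\lambda)=\overline{b_\nu(q;-\lambda)} .
\]
Since the $c_j(\nu)$ are real, $b_\nu$ has the same expansion
$\sum_{j,l}c_j(\nu)c_l(\nu)(i\lambda r_1)^{-j}(i\lambda r_2)^{-l}$ at both ends of
$\RR$. It is thus a classical symbol with leading term $1$.

Now $\partial_t(E_\nu-E_{-\nu})$ is the integral of \eqref{difference} against
$\cos t\lambda$ over $(0,\infty)$. Inserting $\chi$ changes this integral by a
smooth function, because $\lambda u_{\pm\nu}$ is the locally integrable power
$\lambda^{1\pm2\nu}$ times a function of $(\lambda,r_1,r_2)$ that is smooth up to
$\lambda=0$. Therefore
\[
  \partial_t(E_\nu-E_{-\nu})\equiv-\frac{\sin\pi\nu}{2\pi\sqrt{r_1r_2}}
  \int_\RR\big(e^{i\lambda(t-R)}+e^{i\lambda(-t-R)}\big)b_\nu\,d\lambda .
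\]
The second exponential contributes a function that is smooth for $t\neq-R$.
\end{proof}

As $\sin\pi(1-\alpha)=\sin\pi\alpha$, Proposition \ref{prop:ode} and Lemma
\ref{lem:source} give, for $t>0$,
\begin{equation}\label{source}
  LE\equiv I(s),\qquad
  s=-\frac{\sqrt{r_1r_2}\,\sin\pi\alpha}{4\pi^2}
  \big(b_{1-\alpha}+e^{-i\theta}b_\alpha\big)
  \sim\sum_{j\ge0}s_j(q)\lambda^{-j}.
\end{equation}

\section{The diffractive propagator}

We now solve \eqref{source} on $(0,\infty)\times Y$. Under $I$, the operator
$\partial_t$ acts on symbols as $i\lambda$, and multiplication by $t$ acts as
$R+i\partial_\lambda$. Consequently
\[
  L\,I(a)=I\Big(i\lambda(R^2-\rho^2)a-R(2\lambda\partial_\lambda+1)a
  -i(\lambda\partial_\lambda^2+\partial_\lambda)a\Big).
\]
For $a\sim\sum_{j\ge0}a_j\lambda^{-1-j}$ we therefore have $L\,I(a)\equiv I(s)$
provided that
\begin{equation}\label{recursion}
  i(R^2-\rho^2)a_j+(2j-1)R\,a_{j-1}-i(j-1)^2a_{j-2}=s_j\qquad(j\ge0),
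\end{equation}
where $a_{-1}=a_{-2}=0$. Since $R^2-\rho^2>0$ on $Y$, these equations determine
$a_j\in\CI(Y)$ one after another. By \eqref{cosines} and \eqref{source}, the first
one is
\begin{equation}\label{a0}
  a_0=-\frac{\sqrt{r_1r_2}\,\sin\pi\alpha}{4\pi^2i}\cdot
  \frac{1+e^{-i\theta}}{r_1r_2|1+e^{i\theta}|^2}
  =-\frac{1}{4\pi^2i}\cdot\frac{\sin\pi\alpha}{\sqrt{r_1r_2}\,(1+e^{i\theta})} .
\end{equation}
Take a symbol $a$ with these coefficients, and set $\ED=I(a)$ and $\EG=E-\ED$.
Then $L\EG$ is smooth.

It remains to locate the singularities of $\EG$. Let $(\tau,\xi_1,\xi_2)$ be dual
to $(t,q_1,q_2)$. The kernel $E$ is annihilated by $\partial_t^2+\pa$ acting in
$(t,q_1)$, and by its transpose acting in $(t,q_2)$. So
$|\xi_1|=|\tau|=|\xi_2|$ on $\WF(E)$, and in particular $\tau\neq0$ there. We also
have $\tau\neq0$ on $\WF(\ED)\subset N^*\{t=R\}$, and hence on $\WF(\EG)$. But
$L\EG$ is smooth, so the principal symbol $i(t^2-\rho^2)\tau$ of $L$ vanishes on
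$\WF(\EG)$. It follows that $\EG$ is smooth off $\{t=\rho\}$.

Finally,
$(e^{-i\theta_1}+e^{i\theta_2})(1+e^{i\theta})=2(\cos\theta_1+\cos\theta_2)$, so
that
\[
  \frac{e^{-i\theta_1}+e^{i\theta_2}}{\cos\theta_1+\cos\theta_2}
  =\frac{2}{1+e^{i\theta}},
\]
the left side being extended by continuity where it reads $0/0$. Thus \eqref{a0}
is the coefficient stated in the introduction. We have proved that theorem, in the
following form, which also specifies the lower order terms.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$. On $(0,\infty)\times Y$ we have $E=\EG+I(a)$, where $\EG$ is
smooth off $\{t=\rho\}$ and $a\sim\sum_{j\ge0}a_j\lambda^{-1-j}$ is a classical
symbol. Its coefficients are determined by \eqref{recursion}, and $a_0$ is given
by \eqref{a0}.
\end{theorem}

\begin{remark}
One also has $\WF(\EG)\subset N^*\{t=\rho\}$, so our splitting is the one used in
\cite{Yang}. Indeed, $\EG\equiv E$ near $\{t=\rho\}$, and $\WF(E)$ is invariant
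under the bicharacteristic flow of the wave operator in $(t,q_1)$
\cite[Theorem 26.1.1]{Hor}. The direction $(-\tau,\xi_1,0)$ of this flow must
therefore be tangent to $\{t=\rho\}$. Together with $|\xi_1|=|\tau|$, this forces
$\xi_1=-\tau\nabla_{q_1}\rho$. In the same way $\xi_2=-\tau\nabla_{q_2}\rho$.
\end{remark}

\begin{remark}\label{rem:constant}
By Theorem \ref{thm:main}, as $t$ increases through $R$ the kernel jumps by
\[
  2\pi i\,a_0=-\frac{\sin\pi\alpha}{2\pi\sqrt{r_1r_2}\,(1+e^{i\theta})} .
\]
At $q_1=q_2$ this is real, as self-adjointness requires. Without the constant
$1/(4\pi^2i)$ it would be imaginary. In \cite{Yang}, the expansion \eqref{modes}
is written without the factor $1/(2\pi)$, and the Fourier integral for the
Heaviside function without the factor $1/(2\pi i)$; their product is our constant.
For an independent check, \cite[Lemma 2.3]{FH} gives
\[
  \sum_{k\in\ZZ}J_{\nu_k}(z)^2
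  =1-\frac{\sin\pi\alpha}{\pi}\,\frac{\cos2z}{z}+\mathcal O(z^{-2}).
\]
Inserted in \eqref{modes} with $q_1=q_2$ and $r_1=r$, this produces the jump
$-\sin(\pi\alpha)/(4\pi r)$ at $t=2r$, in agreement with the formula above.
\end{remark}

\begin{remark}\label{rem:flux}
For $n\in\ZZ$ we have $P_{\alpha+n}=e^{-in\varphi}\pa e^{in\varphi}$, so replacing
$\alpha$ by $\alpha+n$ multiplies $E$ and $a$ by $e^{-in\theta}$. This covers every
nonintegral flux. For integral flux the same conjugation reduces the operator to
the free Laplacian, and there is no diffractive wave.
\end{remark}

\end{document}
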